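\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\OO{\mathcal O}
\def\rH{\mathrm H}
\def\Db{\mathbf D^b}
\def\Dperf{\mathbf D^{\mathrm{perf}}}
\def\Dsg{\mathbf D^{\mathrm{sg}}}
\def\sExt{\mathcal Ext}
\def\wh{\widehat}
\def\wt{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
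\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Tilting bundles on nodal del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavic and Shinder proved that a nodal del Pezzo threefold has a Kawamata semiorthogonal decomposition exactly when its defect is maximal, and that this happens exactly in degrees $5$ and $6$. We give a short proof which uses no birational geometry of threefolds. In degrees $5$ and $6$ we build a tilting bundle from line bundles on one smooth hyperplane section, so the whole derived category is that of a single finite-dimensional algebra. Degrees $1$ to $4$ are excluded together by Serre duality for K\"ahler differentials.
\end{abstract}

\maketitle

\tableofcontents

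\section{Introduction}

A full exceptional collection cuts the derived category of a smooth projective variety into copies of the derived category of the base field. For a singular variety one allows finite-dimensional algebras in place of the field. Kawamata found such decompositions for some threefolds with one node \cite{Kaw}. Kalck, Pavic and Shinder then introduced the general notion of a Kawamata decomposition (Definition~\ref{def:Kawamata}) and showed that a nodal threefold admitting one must have many Weil divisors which are not Cartier \cite{KPS}.

This paper concerns del Pezzo threefolds. These are projective threefolds $X$ with terminal singularities and $-K_X=2H$, where $H$ is an ample Cartier divisor; the number $d=H^3$ is the degree. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Pavic--Shinder {\cite[Theorem 1.1]{PS}}]\label{thm:main}
For a singular nodal del Pezzo threefold $X$ the following are equivalent:
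\begin{enumerate}
\item $\Db(X)$ has a Kawamata decomposition;
\item $\rk\Cl(X)=\rk\Pic(X)+|\Sing(X)|$;
\item $d\in\{5,6\}$.
\end{enumerate}
\end{theorem}

In Corollary~\ref{cor:main} we also recover the other equivalent conditions listed in \cite{PS} and add one more: \emph{$X$ has a tilting bundle}.

The main implication is (3) $\implies$ (1). For $d=5$ it is proved in \cite{PS} by finding a suitable line on $X$, putting $X$ and the line in a smoothing family, and identifying the blow up of the line with the blow up of a quadric in a possibly nodal curve. The two blow up formulas are compared by mutations, and decompositions for quadric fibrations and for degenerations of rational curves are substituted. The case $d=6$ is quoted from \cite{Kaw}.

We work instead with a smooth surface $S\in|H|$. A globally generated line bundle $\OO_S(A)$ defines a vector bundle on $X$,
\[
M_A=\ker\big(\rH^0(S,\OO_S(A))\otimes\OO_X\to\OO_S(A)\big).
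\]
The surface $S$ is a plane blown up in $9-d$ points, and we let $A$ run through a few classes of lines and conics. The bundles $M_A$, $\OO_X$, $\OO_X(H)$ generate the derived category because $S$ is ample. Their $\Ext$ groups are computed on $S$, where the required vanishing comes from the fact that three non-collinear points impose independent conditions on lines. At most one $\Ext^1$ survives, and an extension removes it. The argument is the same in both degrees, and the nodes play no part in it.

For (2) $\implies$ (3), the proof in \cite{PS} uses the defect formula of Cynk and Rams \cite{Cyn,Ram} when $d\le3$. When $d=4$ it uses projection from a line and the negative $\mathrm K$-theory of a curve of genus two. We replace both by one statement (Proposition~\ref{prop:defect}): if the normal bundle of $X$ in a smooth variety becomes globally generated after twisting by $\omega_X$, then no Weil divisor fails to be Cartier at exactly one node.

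The implication (1) $\implies$ (2) is a general theorem of \cite{KPS}, which \cite{PS} quotes. For completeness we include a short proof without $\mathrm K$-theory (Proposition~\ref{prop:KPS}).

\subsection*{Relation to other work.}
Xie \cite{Xie} gave an independent proof for $d=5$, using a small resolution of one node, a quadric surface fibration and its Clifford algebra. Both \cite{PS} and \cite{Xie} describe their algebras by quivers, and \cite{PS} also treats families. These refinements are not part of Theorem~\ref{thm:main} and we do not reprove them. The categorical absorption of Kuznetsov and Shinder \cite{KS} applies to more nodal varieties, with dg-algebras in place of algebras. The statement closest to our Theorem~\ref{thm:tilting} is due to Kalck and Pavic \cite{KaP}. They obtain decompositions $\langle\Db(R),\OO,\OO(1)\rangle$ for anticanonical cones, including cones over del Pezzo surfaces of degree at least $5$, by descent from a crepant resolution. We are not aware of an earlier construction of a tilting bundle on the nodal quintic del Pezzo threefolds.

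The individual tools are known. The $M_A$ are analogues of Lazarsfeld--Mukai bundles \cite{Laz}, and our line bundles are modelled on the three-block collections of Karpov and Nogin \cite{KN}. Removing $\Ext^1$ by a universal extension is an idea of Bongartz \cite{Bon}, applied to rational surfaces by Hille and Perling \cite{HP}. Bakhtary \cite{Bak} uses a related passage from sheaves on a divisor to vector bundles to construct tilting bundles on smooth blow ups. The duality in Proposition~\ref{prop:defect} is borrowed from the smoothing theory of Calabi--Yau threefolds \cite{Fri,Nam}. For a hypersurface, the line bundle in that proposition is the one which appears in the Cynk--Rams formula.

\subsection*{Conventions and notation.}
The base field $k$ is algebraically closed of characteristic zero. We write $\Db(X)$ and $\Db(R)$ for the bounded derived categories of coherent sheaves and of finitely generated right modules, and $\Dperf$ for perfect complexes. A \emph{nodal threefold} is a singular projective threefold whose completed local ring at each singular point is $k[[t_1,t_2,t_3,t_4]]/(t_1t_2-t_3t_4)$. Sheaves on a closed subvariety are identified with their pushforwards.

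\section{Geometry of del Pezzo threefolds}

\subsection{Classification}
We need only the following part of the classification.

\begin{theorem}[Iskovskikh, Fujita; see {\cite[Theorem 1.2 and \S2.1]{KuP}}]\label{thm:class}
Let $X$ be a smooth or nodal del Pezzo threefold of degree $d$.
\begin{itemize}
\item[(i)] For $d=1,2,3,4$ respectively, $X$ is a sextic in $\P(1,1,1,2,3)$, a quartic in $\P(1,1,1,1,2)$, a cubic in $\P^4$, or a complete intersection of two quadrics in $\P^5$. It avoids the singular points of the ambient space.
\item[(ii)] For $d\ge3$, the system $|H|$ embeds $X$ in $\P^{d+1}$.
\item[(iii)] For $d\ge7$, the threefold $X$ is $\P^3$ or its blow up in a point, and so is smooth.
\end{itemize}
\end{theorem}

In \cite{KuP} part (iii) assumes that $X$ is not a cone. This holds here, as the vertex would have embedding dimension $d+1>4$. We also use Kawamata--Viehweg vanishing:
\begin{equation}\label{eq:KV}
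\rH^{>0}(X,\OO_X(mH))=0\qquad\text{for } m\ge-1.
\end{equation}

\subsection{Class groups in degree at most four}
The class group of a completed node is $\Z$, and the planes $t_1=t_3=0$ and $t_1=t_4=0$ are its two generators. A reflexive sheaf is invertible at a point if and only if its completion is. So for a nodal threefold $X$ the sequence
\[
0\to\Pic(X)\to\Cl(X)\xrightarrow{\ \lambda\ }\bigoplus_{x\in\Sing(X)}\Cl(\wh\OO_{X,x})\simeq\Z^{\Sing(X)}
\]
is exact. One says that $X$ is \emph{maximally nonfactorial} if $\lambda$ is surjective, and that it has \emph{maximal defect} if the image of $\lambda$ has finite index. The latter is condition (2) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:defect}
Let $X$ be a nodal threefold embedded in a smooth variety $W$, with normal bundle $\cN$. Assume that $\cN\otimes\omega_X$ is globally generated. Then a Weil divisor $D$ which is Cartier away from one node $x$ is Cartier. In particular, the defect of $X$ is not maximal.
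\end{proposition}

\begin{proof}
As $X$ is a reduced local complete intersection, $0\to\cN^\vee\to\Omega_W|_X\to\Omega_X\to0$ is a locally free resolution of $\Omega_X$. Hence $\sExt^1(\Omega_X,\omega_X)$ is a quotient of $\cN\otimes\omega_X$. Its stalk at $x$ is the Tjurina algebra of the node, which is $k$. By global generation, the composition
\[
\rH^0(X,\cN\otimes\omega_X)\to\Ext^1(\Omega_X,\omega_X)\to\sExt^1(\Omega_X,\omega_X)_x
\]
is surjective. By Serre duality and local duality, the dual of its second arrow is the second arrow of the exact sequence
\[
\rH^1(X\setminus x,\Omega_X)\xrightarrow{\ \partial\ }\rH^2_x(\Omega_X)\to\rH^2(X,\Omega_X).
\]
That arrow is therefore injective, and $\partial=0$. In particular $\partial c_1(D)=0$, where the map $c_1\colon\Pic(X\setminus x)\to\rH^1(X\setminus x,\Omega_X)$ is induced by $\mathrm d\log$.

Local cohomology does not change under completion. So $\partial c_1(D)$ is the image of the local class of $D$ under the map
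\[
\partial c_1\colon\Cl(\wh\OO_{X,x})\to\rH^2_x(\Omega_X),
\]
defined in the same way on the punctured spectrum of $\wh\OO_{X,x}$, with continuous differentials. It remains to show that this map is injective.

It depends only on the completed ring, so we compute it on the affine cone $C$ over $Q=\P^1\times\P^1$. Let $q\colon C^\circ=C\setminus0\to Q$ be the projection. Then $\rH^2_0(\Omega_C)=\rH^1(C^\circ,\Omega_{C^\circ})$, and $q^*\OO(1,0)$ generates the local class group. The $\mathbb G_m$-invariant summand of $q_*\Omega_{C^\circ}$ is the Atiyah extension of $\OO_Q$ by $\Omega_Q$, with class $\pm c_1(\OO(1,1))$. Thus the kernel of $q^*\colon\rH^1(Q,\Omega_Q)\to\rH^1(C^\circ,\Omega_{C^\circ})$ is spanned by $c_1(\OO(1,1))$. It contains $c_1(\OO(n,0))$ only for $n=0$.
\end{proof}

\begin{corollary}\label{cor:defect}
A nodal del Pezzo threefold of maximal defect has degree $5$ or $6$.
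\end{corollary}

\begin{proof}
By Theorem~\ref{thm:class}(iii), $d\le6$. For $d=1,2,3,4$ let $W$ be the smooth locus of the ambient space in Theorem~\ref{thm:class}(i). Then $\omega_X=\OO_X(-2)$, so $\cN\otimes\omega_X$ is respectively
\[
\OO_X(4),\qquad\OO_X(2),\qquad\OO_X(1),\qquad\OO_X^{\oplus2}.
\]
These bundles are generated by powers of the coordinates. Indeed, for $d=1$ the coordinates of weights $1$ and $2$ vanish together only at a singular point of the ambient space, and the other cases are clear. So Proposition~\ref{prop:defect} applies.
\end{proof}

\subsection{Hyperplane sections in degrees five and six}\label{ss:surface}
Let $X$ be a smooth or nodal del Pezzo threefold with $d\in\{5,6\}$. By Bertini's theorem and adjunction, a general $S\in|H|$ is a smooth del Pezzo surface of degree $d$ with $-K_S=H|_S$. So it is a blow up $\pi\colon S\to\P^2$ of $r=9-d\le4$ points $z_1,\dots,z_r$, no three of them collinear. Write $h$ for the pullback of a line, $e_i$ for the exceptional curves, and $e=\sum e_i$. On $S$ we have $H=3h-e$. By Kodaira vanishing, nef line bundles on $S$ have no higher cohomology. Put
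\[
\Lambda=\{\,h-e_1,\ \dots,\ h-e_r,\ \ h,\ \ 2h-e\,\}\subset\Pic(S).
\]

\begin{lemma}\label{lem:surface}
Let $A,B\in\Lambda$.
\begin{itemize}
\item[(i)] $\OO_S(A)$ and $\OO_S(H-A)$ are globally generated, and $\rH^\bullet(\OO_S(A-H))=0$.
\item[(ii)] $\rH^p(\OO_S(B-A))=0$ for $p>0$, except possibly when $(A,B,p)=(h,\,2h-e,\,1)$.
\item[(iii)] The multiplication map $\rH^0(\OO_S(B))\otimes\rH^0(\OO_S(H-A))\to\rH^0(\OO_S(H-A+B))$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each of $|A|$ and $|H-A|$ is the system of lines through at most one of the $z_i$, or of conics through at most four of them. Such a system has no base points on $S$ and contains a smooth rational curve $\Gamma$. The ideal sheaf $\OO_S(-\Gamma)$ has no cohomology, since $\rH^\bullet(\OO_S)=\rH^\bullet(\OO_\Gamma)=k$.

(ii) Let $D=ah+\sum c_ie_i$ with $a,c_i\in\{-1,0,1\}$, and let $Z=\{z_i\mid c_i=-1\}$. Then $R\pi_*\OO_S(D)=I_Z(a)$. So $\rH^2(\OO_S(D))=0$, and as no three points are collinear,
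\begin{equation}\label{eq:points}
\rH^1(\OO_S(D))=0\qquad\text{if } |Z|\le\dim\rH^0(\OO_{\P^2}(a)).
\end{equation}
The difference $B-A$ is one of $0$, $e_i-e_j$, $\pm e_i$, $\pm(h-e+e_i)$, $\pm(h-e)$. Since $r\le4$, all of these except $h-e$ are covered by \eqref{eq:points}.

(iii) The cases $A=B=h$ and $A=B=2h-e$ give the same map, so we may discard the first. Then $H-A-B$ is one of
\[
0,\qquad e_i,\qquad e-h,\qquad h-e+e_i,\qquad h-e+e_i+e_j\quad(\text{possibly } i=j),
\]
and $\rH^1(\OO_S(H-A-B))=0$ by \eqref{eq:points}. Take a smooth rational curve $\Gamma\in|B|$ with equation $s$. By this vanishing and $\rH^1(\OO_S)=0$, all sections of $\OO_\Gamma(H-A)$ and of $\OO_\Gamma(B)$ lift to $S$. These two line bundles on $\Gamma\simeq\P^1$ have nonnegative degree, so products of their sections span $\rH^0(\OO_\Gamma(H-A+B))$. Thus the image of the multiplication map restricts onto this space. It also contains the kernel of the restriction, which is $s\cdot\rH^0(\OO_S(H-A))$.
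\end{proof}

\section{Derived categories of del Pezzo threefolds}

\subsection{Kawamata decompositions and tilting bundles}
A semiorthogonal decomposition is \emph{admissible} if the inclusion of each component has both adjoints.

\begin{definition}[\cite{KPS}]\label{def:Kawamata}
A \emph{Kawamata decomposition} for a Gorenstein projective variety $X$ is an admissible semiorthogonal decomposition $\Db(X)=\langle\cB,\cA_1,\dots,\cA_m\rangle$ in which $\cB\subset\Dperf(X)$ (possibly $\cB=0$) and $\cA_i\simeq\Db(R_i)$ for finite-dimensional $k$-algebras $R_i$.
\end{definition}

A vector bundle $T$ on $X$ is \emph{tilting} if $\Ext^{>0}(T,T)=0$ and $\RHom(T,F)\ne0$ for every nonzero object $F$ of the unbounded derived category of quasi-coherent sheaves. The second condition holds if the thick subcategory generated by $T$ contains all powers, positive and negative, of an ample line bundle.

\begin{theorem}[see {\cite[Theorem 7.6]{HV}}]\label{thm:HV}
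If $T$ is a tilting bundle on a projective variety $X$, not necessarily smooth, then $\RHom(T,-)\colon\Db(X)\to\Db(\End(T))$ is an equivalence.
\end{theorem}

Thus a tilting bundle gives a Kawamata decomposition with one component. In the other direction we have the obstruction of \cite[Theorem 1.1]{KPS}. The proof there rests on the splitting of idempotents in the singularity category of a finite-dimensional algebra \cite{Che}. We follow the same idea and split the one idempotent we need by hand.

\begin{proposition}\label{prop:KPS}
Let $X$ be a nodal threefold. Assume that $\Db(X)$ is generated by $\Dperf(X)$ and by full triangulated subcategories of the form $\Db(R)$, with $R$ finite-dimensional. Then $X$ is maximally nonfactorial.
\end{proposition}

\begin{proof}
We use two standard facts about the category $\Dsg=\Db/\Dperf$ of a completed node \cite{Kno,Buc}. First, it is the category of finite-dimensional $\Z/2$-graded vector spaces. Its two indecomposable objects are the ideals $(t_1,t_3)$ and $(t_1,t_4)$, and the shift exchanges them. Second, as for any Gorenstein local ring, the groups $\Hom(F,F[p])$ in $\Db$ and in $\Dsg$ agree for $p\gg0$.

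Let $\sigma\colon\Db(X)\to\prod_{x\in\Sing(X)}\Dsg(\wh\OO_{X,x})$ be the natural functor. Its kernel is $\Dperf(X)$. For $F\in\Db(X)$ and $p\gg0$ the sheaves $\sExt^p(F,F)$ are supported at the nodes, so the local-to-global spectral sequence shows that $\sigma$ induces
\begin{equation}\label{eq:local}
\Hom(F,F[p])\simeq\Hom(\sigma F,\sigma F[p])\qquad\text{for } p\gg0.
\end{equation}
Since $\sigma F[2]\simeq\sigma F$, it follows that $\sigma$ kills every object with no self-extensions in large degrees. In particular it kills $\Dperf(R)\subset\Db(R)$.

Fix a node $x$. The skyscraper sheaf at $x$ is not perfect, so one of the subcategories $\Db(R)$ contains an object $F$ which is not perfect at $x$. Let $\varepsilon\in\End(\sigma F)$ be a projector onto an indecomposable summand of the component at $x$. By \eqref{eq:local}, for large even $p$ there are maps $\varphi,\psi\colon F\to F[p]$ such that $\sigma\psi$ is invertible and $\sigma\varphi=\sigma\psi\circ\varepsilon$.

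Represent $F$ by its minimal projective resolution $P$ over $R$, and $\varphi,\psi$ by chain maps. The cone of $\psi$ is perfect on $X$, so $\psi$ induces a bijection on $\Hom(-,(R/\rad R)[n])$ for $n\gg0$. By minimality and Nakayama's lemma, $\psi$ is then an isomorphism on the terms of degree $\le-n$ for $n\gg0$. Hence $u=\psi^{-1}\varphi$ is an endomorphism of the stupid truncation $G=P^{\le-n}$, which for large $n$ is quasi-isomorphic to a shifted $R$-module. The discarded terms form an object of $\Dperf(R)$, so $\sigma G\simeq\sigma F$, and this identifies $\sigma u$ with $\varepsilon$.

By Fitting's lemma $G=G_0\oplus G_1$, with $u$ nilpotent on $G_0$ and invertible on $G_1$. So $\sigma G_1$ is the image of $\varepsilon$. The determinant of $G_1$ on the smooth locus of $X$ is a Weil divisor class. Its local classes depend only on $\sigma G_1$, because determinants are multiplicative in triangles and trivial on free modules. They are therefore $\pm1$ at $x$ and $0$ at the other nodes. As $x$ was arbitrary, $\lambda$ is surjective.
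\end{proof}

\subsection{Main results}
By \eqref{eq:KV}, the pair $\OO_X,\OO_X(H)$ on a del Pezzo threefold is exceptional, so that
\begin{equation}\label{eq:AX}
\Db(X)=\langle\cA_X,\OO_X,\OO_X(H)\rangle,\qquad\cA_X=\langle\OO_X,\OO_X(H)\rangle^\perp.
\end{equation}

\begin{theorem}\label{thm:tilting}
Let $X$ be a smooth or nodal del Pezzo threefold of degree $5$ or $6$. There is a vector bundle $M\in\cA_X$ such that $T=M\oplus\OO_X\oplus\OO_X(H)$ is tilting. Moreover,
\[
\Db(X)\simeq\Db(\End(T)),\qquad\cA_X\simeq\Db(\End(M)).
\]
\end{theorem}

We first deduce Theorem~\ref{thm:main}, in its extended form.

\begin{corollary}\label{cor:main}
For a nodal del Pezzo threefold $X$ of degree $d$ the following are equivalent:
\begin{enumerate}
\item $\Db(X)$ has a Kawamata decomposition;
\item $\Db(X)$ has an admissible decomposition into derived categories of finite-dimensional algebras;
\item $\cA_X$ has such a decomposition;
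\item $X$ is maximally nonfactorial;
\item $X$ has maximal defect;
\item $d\in\{5,6\}$;
\item $X$ has a tilting bundle.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:HV} gives (7) $\implies$ (2), and (2) $\implies$ (1) holds by definition. Each of (1) and (3) implies (4), by Proposition~\ref{prop:KPS} and \eqref{eq:AX}. The implication (4) $\implies$ (5) is clear, and (5) $\implies$ (6) is Corollary~\ref{cor:defect}. Finally, (6) implies both (3) and (7) by Theorem~\ref{thm:tilting}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tilting}}
Keep the notation of \S\ref{ss:surface}. For $A\in\Lambda$ put $V_A=\rH^0(\OO_S(A))$. Using Lemma~\ref{lem:surface}(i), define $M_A$ by the exact sequence
\begin{equation}\label{eq:MA}
0\to M_A\to V_A\otimes\OO_X\to\OO_S(A)\to0.
\end{equation}
Since $S$ is a Cartier divisor, $\OO_S(A)$ has local projective dimension one over $\OO_X$. Hence $M_A$ is a vector bundle.

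\begin{lemma}\label{lem:Ext}
Let $A,B\in\Lambda$ and $E=\OO_X\oplus\OO_X(H)$.
\begin{itemize}
\item[(i)] $\Ext^\bullet(E,M_A)=0$, that is, $M_A\in\cA_X$.
\item[(ii)] $\Ext^{>0}(M_A,E)=0$.
\item[(iii)] $\Ext^p(M_A,M_B)=0$ for $p>0$, except possibly when $(A,B,p)=(h,\,2h-e,\,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The evaluation map in \eqref{eq:MA} is an isomorphism on cohomology, by \eqref{eq:KV} and because $A$ is nef. After twisting by $-H$, its source and target have no cohomology, by \eqref{eq:KV} and Lemma~\ref{lem:surface}(i). So $\rH^\bullet(M_A)=\rH^\bullet(M_A(-H))=0$.

(ii) Dualizing \eqref{eq:MA} gives $0\to V_A^\vee\otimes\OO_X\to M_A^\vee\to\OO_S(H-A)\to0$. Hence for any vector bundle $F$ on $X$ with $\rH^{>0}(F)=0$,
\begin{equation}\label{eq:restrict}
\Ext^p(M_A,F)\simeq\rH^p\big(S,F|_S(H-A)\big)\qquad\text{for } p>0.
\end{equation}
For $F=E$ the right side vanishes, since $H-A$ and $2H-A$ are nef.

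(iii) By (i), formula \eqref{eq:restrict} applies to $F=M_B$. Let $K$ be the kernel of $V_B\otimes\OO_S\to\OO_S(B)$. Restrict the sequence defining $M_B$ to $S$ and twist by $H-A$. As $\mathcal Tor_1^{\OO_X}(\OO_S(B),\OO_S)=\OO_S(B-H)$, we obtain
\[
0\to\OO_S(B-A)\to M_B|_S(H-A)\to K(H-A)\to0.
\]
The divisors $H-A$ and $H-A+B$ are nef, so Lemma~\ref{lem:surface}(iii) gives $\rH^{>0}(K(H-A))=0$. Thus for $p>0$ the group $\Ext^p(M_A,M_B)$ is a quotient of $\rH^p(\OO_S(B-A))$, and Lemma~\ref{lem:surface}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:generation}
The thick subcategory $\cT\subset\Db(X)$ generated by $E$ and the $M_A$, $A\in\Lambda$, contains $\OO_X(mH)$ for all $m\in\Z$.
\end{lemma}

\begin{proof}
The objects of $\Db(S)$ whose pushforward lies in $\cT$ form a thick subcategory $\cT_S$. By \eqref{eq:MA} and the sequences
\begin{equation}\label{eq:S}
0\to\OO_X((m-1)H)\to\OO_X(mH)\to\OO_S(mH)\to0,
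\end{equation}
it contains $\OO_S(h-e_i)$, $\OO_S(h)$, $\OO_S(2h-e)$ and $\OO_S(H)=\OO_S(3h-e)$. The first two give $\OO_{e_i}\in\cT_S$. The last two then give $\OO_S(2h),\OO_S(3h)\in\cT_S$. By Beilinson's theorem and Orlov's blow up formula \cite{Bei,Orl},
\[
\Db(S)=\langle\OO_S(h),\OO_S(2h),\OO_S(3h),\OO_{e_1},\dots,\OO_{e_r}\rangle,
\]
so $\cT_S=\Db(S)$. In particular every $\OO_S(mH)$ lies in $\cT$. The claim follows from \eqref{eq:S} by ascending and descending induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilting}]
Let $M'=\bigoplus_{A\ne h}M_A$. A basis of $\Ext^1(M_h,M')$, with $n\ge0$ elements, defines an extension
\[
0\to M'^{\oplus n}\to\wt M\to M_h\to0
\]
whose connecting map $\Hom(M'^{\oplus n},M')\to\Ext^1(M_h,M')$ is surjective. Put $M=M'\oplus\wt M$. This surjectivity and Lemma~\ref{lem:Ext}(iii) give $\Ext^{>0}(M,M')=0$, and the same lemma gives $\Ext^{>0}(M,M_h)=0$. Hence $\Ext^{>0}(M,M)=0$.

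By Lemma~\ref{lem:Ext}(i),(ii) and \eqref{eq:KV}, we have $M\in\cA_X$, and $T=M\oplus E$ satisfies $\Ext^{>0}(T,T)=0$. The thick subcategory generated by $T$ is $\cT$. So $T$ is tilting by Lemma~\ref{lem:generation}, and Theorem~\ref{thm:HV} gives the first equivalence.

Let $\varepsilon\in\End(T)$ be the projector onto $E$. The equivalence takes $\cA_X$ to the category of complexes whose cohomology is killed by $\varepsilon$. Since $\Hom(E,M)=0$, the algebra $\End(T)/(\varepsilon)=\End(M)=\Hom(T,M)$ is a projective right $\End(T)$-module. Restriction of scalars therefore preserves projective resolutions, and identifies $\Db(\End(M))$ with that category of complexes.
\end{proof}

\begin{remark}
By Serre duality $\cA_X$ is also the left orthogonal of $\langle\OO_X(-2H),\OO_X(-H)\rangle$, so it is admissible. Thus in degrees $5$ and $6$ the standard decomposition \eqref{eq:AX} is itself a Kawamata decomposition.
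\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:tilting} uses only two properties of the projective threefold $X$. One is the vanishing \eqref{eq:KV}. The other is that the ample Cartier divisor $S$ is a smooth del Pezzo surface of degree $5$ or $6$ with normal bundle $\omega_S^{-1}$. So the proof also applies to the anticanonical cone over such a surface, where it gives a decomposition of the form found in \cite{KaP}.
\end{remark}

\end{document}
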